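\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Phase-field models with interface kinetics at arbitrary P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local, explicit phase-field model of solidification whose interface may be wider than both the capillary length and the thermal diffusion length. Latent heat is released just ahead of the level sets that sense the temperature. Steady planar fronts are then exact at every width. For curved, accelerating fronts with nonlinear anisotropic kinetics, we prove that the error in the interface condition is of second order in the width, uniformly in the diffusivity and the capillary length. We also derive the exact dispersion relation of the model and show that it has the same uniform accuracy.
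\end{abstract}

\maketitle

The cost of a phase-field calculation is set by the largest interface width $W$ that does not distort the free boundary problem. The thin-interface limit of Karma and Rappel \cite{KR} made the error second order in $W$. It has been extended to unequal conductivities, alloys and flow \cite{Almgren,Echebarria,Hester}, and second-order convergence has been proved for a pure melt \cite{CCE}. These analyses hold the diffusivity $D$ fixed as $W\to0$. They therefore require a small interface P\'eclet number $p=VW/D$, where $V$ is the front velocity.

For rapid growth, Bragard {\it et al.} \cite{Bragard} and Vetsigian and Goldenfeld (VG) \cite{VG} allowed $W$ to exceed the capillary length many times over. VG identified $p$ as the limiting parameter at large undercooling. They gave corrections of order $p$ and $p^2$, and an implicit resummation based on the steady temperature profile. Recent models of rapid alloy solidification \cite{Ji,Kaipainen} work at finite $p$ by calibration on steady planar fronts. We know of no model that is second-order accurate on curved, unsteady fronts uniformly in $p$.

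This paper gives such a model. Its only small parameter is $q=W/R$, where $R$ is the length over which the shape and speed of the front vary. The construction rests on one fact: the thermal boundary layer of an advancing front lies entirely in the liquid. If all the latent heat is released ahead of the points where the temperature is read, no correction depending on $p$ is needed.

{\it Sharp interface model:-} In the symmetric model in $d$ dimensions, the dimensionless temperature $u$ and the front $\Gamma(t)$ obey
\begin{equation}\label{sharp}
\partial_tu=D\nabla^2u+V\delta_\Gamma,\qquad V=\cV(u_i,{\bf n},\mathsf K).
\end{equation}
Here $u_i$ is the temperature on $\Gamma$, the normal ${\bf n}$ points into the liquid, $\mathsf K$ is the curvature tensor, and $\cV$ is a smooth function. The isotropic condition $u_i+d_0k=-\cB(V)$, with $k=\mathrm{tr}\,\mathsf K$ and capillary length $d_0\ge0$, corresponds to $\cV=\cB^{-1}(-u_i-d_0k)$. We write $\beta=\cB'(V)>0$ and $\ell=D/V$.

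We consider a smooth advancing front for $0\le t\le t_1$, in units where $R$ and the typical velocity are 1. The solid is $\{\theta(x)<t\}$, where $\theta$ is the arrival time. We assume that $\theta$ is smooth on a compact band $\{t_-\le\theta\le t_+\}$, with $t_-<0$ and $t_+>t_1$, and that $0<V_-\le1/|\nabla\theta|\le V_+$ there.

Fix a smooth cutoff $\chi$, supported inside the band and equal to 1 near $\{0\le\theta\le t_1\}$. Since $V\delta_\Gamma=\delta(t-\theta)$,
\begin{equation}\label{P}
u=u_a+P[\theta],\qquad P[\theta](x,t)=\int\chi(y)\,G\big(x-y,t-\theta(y)\big)\,dy .
\end{equation}
The heat kernel is $G(x,T)=(4\pi DT)^{-d/2}e^{-|x|^2/4DT}$ for $T>0$ and zero otherwise. The ambient temperature $u_a$ solves the heat equation without sources for $0\le t\le t_1$. The boundary layer of thickness $\ell$ is contained in $P$.

Constants $C$ may depend on the band, on $V_\pm$, and on bounds for finitely many derivatives of $\theta$, $\chi$, $\cV$ and, near the front, $u_a$. They never depend on $D$. The capillary length enters only through $\cV$, so all bounds hold down to $d_0=0$.

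{\it The phase-field model:-} The equations of VG are
\begin{align}
\tau_R(\psi)\,\partial_t\psi&=W^2\nabla^2\psi-f_\psi-\lambda uW|\nabla\psi|,\label{VGeq}\\
\partial_tu&=D\nabla^2u+\tfrac12\partial_th(\psi),\label{heat}
\end{align}
with $\psi=1$ in the solid and $\psi=-1$ in the liquid. The factor $\tau_R$ converts the local temperature into $u_i$ by subtracting the steady profile to first order in $p$. Any such truncation requires $W\lesssim\ell$, even for a plane.

The implicit scheme of VG subtracts the entire steady profile, but it omits acceleration. The following leading-order estimate, used only for comparison, shows the effect. Let $\xi$ be the distance ahead of a flat front with slowly varying speed, at undercooling $\Delta$. Expansion of (\ref{sharp}) in the moving frame gives
\[
u=-\Delta+\min(1,e^{-\xi/\ell})+\frac{\ell\dot V}{V^2}J(\xi/\ell)+\dots,
\]
where $J(y)=1$ for $y\le0$ and $J(y)=(1+y+y^2/2)e^{-y}<1$ for $y>0$. Superposing these solutions over the diffuse source, we find that the steady subtraction misjudges $u_i$ at position $\xi$ by
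\begin{equation}\label{accel}
\frac{\ell\dot V}{2V^2}\int\Big(-\frac{dh}{d\xi'}\Big)\Big[J\Big(\frac{\xi-\xi'}{\ell}\Big)-1\Big]d\xi' .
\end{equation}
For monotone $h$ this has one sign, so it survives averaging across the interface. At fixed $p$ it is proportional to $W$. The resummed scheme is thus only first-order accurate when $p\sim1$.

{\it Asymptotic analysis:-} Like VG, we exploit the linearity of the heat equation. In place of a profile expansion, we use an estimate that holds for every $D$.

Let $\theta_\alpha$ depend smoothly on small parameters $\alpha$, with $\theta_0=\theta$. Put $r=t-\theta_\alpha(x)$. Let $\eta$ be local coordinates on the level sets of $\theta_\alpha$, constant along its gradient lines. Near the front, regard $P[\theta_\alpha]$ as a function $w(\eta,t,r,\alpha)$.

{\bf Lemma.} {\it There is $r_1>0$ such that, uniformly for $0<D<\infty$:

(a) $w$ and each of its derivatives in $(\eta,t,\alpha)$ are bounded for $0<|r|<r_1$;

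(b) each derivative of $w$, including those in $r$, is bounded on the solid side $0<r<r_1/2$.}

{\it Proof.} (a) A coordinate derivative in $\eta$, $t$ or $\alpha$ has the form
\[
\mathcal X=X(x,\alpha)\cdot\nabla_x+c_0\partial_t+c_1\cdot\partial_\alpha
\]
with constant $c_0,c_1$. It annihilates $r$, which means $X\cdot\nabla\theta_\alpha=c_0-c_1\cdot\partial_\alpha\theta_\alpha$. This constraint is affine in $X$ and $\nabla\theta_\alpha\neq0$, so a partition of unity extends $X$ to the whole band with the constraint intact.

For $r\ne0$ the integrand in (\ref{P}) is smooth. Adding a divergence,
\[
\mathcal XP=\int\big[\mathcal X+X(y,\alpha)\cdot\nabla_y+(\nabla\cdot X)(y,\alpha)\big](\chi G)\,dy .
\]
The operator $\mathcal X+X(y,\alpha)\cdot\nabla_y$ annihilates $T=t-\theta_\alpha(y)$. It is also tangent to the diagonal $x=y$, so it preserves the class of smooth functions that are $O(|x-y|^2)$. Repeated differentiation therefore multiplies $G$ only by bounded functions and by factors bounded by $C|x-y|^2/DT$. Each derivative is at most
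\[
C\int_{\mathrm{supp}\,\chi,\;T>0}(DT)^{-d/2}e^{-|x-y|^2/8DT}\,dy .
\]

Slice this integral by the level sets of $T$. Since $\theta_\alpha$ is Lipschitz, $|x-y|\ge v|T-r|$ for some $v>0$. Apply this inequality to half of the exponent. The other half, integrated over a slice, gives at most $C(DT)^{(d-1)/2}$, because the slices are uniformly smooth. What remains is a constant times
\[
\int_0^\infty\frac{e^{-v^2(T-r)^2/16DT}}{\sqrt{DT}}\,dT=\frac{4\sqrt\pi}{v}\min\big(1,e^{v^2r/4D}\big)\le\frac{4\sqrt\pi}{v}.
\]

(b) Because $\nabla\eta\cdot\nabla\theta_\alpha=0$, the heat equation for $r>0$ reads
\begin{equation}\label{ode}
Dw_{rr}-\gamma w_r=\frac{w_t-D\mathcal Lw}{|\nabla\theta_\alpha|^2},\qquad\gamma=\frac{1+D\nabla^2\theta_\alpha}{|\nabla\theta_\alpha|^2},
\end{equation}
where $\mathcal L$ contains only derivatives in $\eta$.

Suppose that $Dg''-\gamma g'=F$ on $(0,r_2)$, with $|g|\le C$ and $|F|\le C(1+D)$. Take $r_3<r_2$. By the mean value theorem, $g'$ is bounded at some $r_*\in(r_3,r_2)$. For $r<r_3$,
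\[
g'(r)=g'(r_*)\,e^{-\int_r^{r_*}\gamma/D}-\frac1D\int_r^{r_*}e^{-\int_r^{r'}\gamma/D}F(r')\,dr' .
\]
For small $D$ we have $\gamma\ge\gamma_0>0$, so $|g'(r)|\le|g'(r_*)|+\sup|F|/\gamma_0$. For the remaining $D$, both $\gamma/D$ and $F/D$ are bounded. In either case $g'$ is bounded on $(0,r_3)$.

Apply this to $g=\partial_r^j\partial^\nu w$, where $\partial^\nu$ is a derivative in $(\eta,t,\alpha)$. Differentiating (\ref{ode}) gives an equation of the required form. Its right side contains only terms with at most $j$ derivatives in $r$, or with $j+1$ such derivatives and fewer than $|\nu|$ others. Induction on $j$, and for each $j$ on $|\nu|$, starting from (a), proves (b). The interval is shortened slightly at each step. $\square$

{\it Computational complexity:-} Following VG, we count only the grid cells in the interface. With spacing proportional to $W$ there are of order $(R/W)^{d-1}$ of them. An explicit time step is limited by $W/V$ and $W^2/D$. The capillary limit $\beta W^2/d_0$ is weaker in the kinetic regime $\beta D/d_0\gg1$. Advancing the front by $R$ therefore costs
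\begin{equation}\label{cost}
t_c\propto(R/W)^d\,(1+1/p).
\end{equation}
If $W\lesssim\ell$, this is at least of order $(R/\ell)^d$, which diverges as the boundary layer thins. The lemma suggests how to avoid this, since the temperature behind the front does not vary on the scale $\ell$.

{\it New class of models:-} Choose a speed $c>V_+$ and a time $\tau$, and put $W=c\tau$. Define $a$ by $\psi=-\tanh(a/\tau)$. We keep the heat equation (\ref{heat}) and replace (\ref{VGeq}) by
\begin{equation}\label{model}
\partial_t\psi=\big[(1-S)\,\cV(u,{\bf n},\mathsf K)+Sc\big]\,|\nabla\psi|-\frac{S\,(1-\psi^2)}{\tau}.
\end{equation}
Here ${\bf n}$ and $\mathsf K$ belong to the level set of $\psi$ through the point, and $u$ is the local temperature. The functions $S$ and $h$ depend only on $\psi$:
\begin{equation}
S=\Sigma\Big(\frac{a}{\eps\tau}\Big),\qquad h=2\int_{a/\tau}^\infty b(\sigma)\,d\sigma-1 .
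\end{equation}
The switch $\Sigma$ is smooth, odd and nondecreasing, with $\Sigma'(0)>0$ and $\Sigma=1$ on $[1,\infty)$. The kernel $b$ is smooth and supported in an interval $[\sigma_1,\sigma_2]$, where $\sigma_1\ge\eps>0$. For some $N\ge2$ it satisfies
\begin{equation}\label{moments}
\int b\,d\sigma=1,\qquad\int\sigma^jb\,d\sigma=0\quad(1\le j<N).
\end{equation}
Thus $b$ changes sign and $h$ is not monotone. Constants may now also depend on $c$, $b$ and $\Sigma$, but not on $\tau$ or $\eps$.

The last term of (\ref{model}) derives from a double well, and (\ref{model}) does not contain $D$. The temperature is read only where $S\ne1$, that is, for $a<\eps\tau$. Heat is released only for $a\ge\sigma_1\tau$. In terms of $a$,
\begin{equation}\label{aeq}
\partial_ta+\big[(1-S)\cV+Sc\big]|\nabla a|=S .
\end{equation}
The level $a=0$ obeys the kinetic law exactly. Ahead of it, $a$ is essentially the age of a signal emitted by the front at speed $c$.

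Several ingredients are borrowed. Driving terms proportional to $|\nabla\psi|$ appear in \cite{VG,Alber}. The terms containing $S$ are a form of level-set reinitialization \cite{Sussman}. Moment conditions and one-sided interpolation are known from the numerical treatment of singular sources \cite{Beyer,Tornberg}. What is new is to use downstream sensing to obtain a local phase-field model that is accurate uniformly in $p$.

Steady planar fronts are exact. Let $V$ solve $V=\cV(1-\Delta,{\bf n},0)$, and set
\begin{equation}\label{plane}
a=\frac{\xi}{c-V},\qquad u=-\Delta+\int b(\sigma)\min\big(1,e^{-[\xi-(c-V)\tau\sigma]/\ell}\big)\,d\sigma .
\end{equation}
This solves (\ref{heat}) by superposition. Wherever $S\ne1$ we have $u=1-\Delta$, so (\ref{aeq}) holds too. No restriction on $\tau$, $D$ or $\cB$ is involved.

For general fronts we measure the error as a thin-interface analysis does, by the discrepancy in the interface velocity on a given smooth front. Write $a_-=\min(a,0)$.

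{\bf Theorem 1.} {\it Consider a solution of (\ref{sharp}) as above. For all $D>0$, all $\eps\le\sigma_1$, and all $\tau$ below a threshold independent of $D$ and $\eps$, there are fields $\psi$ and $u^W$ with the following properties for $0\le t\le t_1$.

(i) The set $\psi=0$ is exactly $\Gamma(t)$, and (\ref{heat}) holds exactly. In a fixed neighborhood $|a|\le s_0$ of the front, (\ref{model}) holds with the velocity in square brackets changed by an amount $e$, where
\begin{equation}\label{defect}
|e|\le C\big(\tau^N+\eps^2\tau^2+a_-^2\big).
\end{equation}

(ii) In the solid part of this neighborhood, $|u^W-u|\le C(\tau^N+\eps^2\tau^2)$.

(iii) Throughout the neighborhood, the derivatives of $u^W$ of order $j$ are at most $C_j\tau^{-j}$.}

For $N=2$ and fixed $\eps$, the error across the interface is thus $O(q^2)$ at every $p$. The term $a_-^2$ concerns only level sets in the solid, which release no heat. Outside the neighborhood, $h$ is constant and $\psi$ can be joined to $\pm1$ with exponentially small error. By (iii), the length $\ell$ need not be resolved.

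{\it Proof.} We first construct the age. For $y$ in the band and small $|s|$, define
\[
a_0\big(y+cs\,{\bf n}(y),\;\theta(y)+s\big)=s .
\]
The map from $(y,s)$ to space-time has Jacobian $1-c/V\ne0$ at $s=0$. Hence $a_0$ is smooth near the front, independently of $\tau$ and $D$, and $|\nabla a_0|=1/(c-V)$ on the front. The set $a_0=s$ at time $t$ is parallel to $\Gamma(t-s)$, so its normal is ${\bf n}(y)$. Differentiating in $s$ gives
\begin{equation}\label{eik}
\partial_ta_0+c|\nabla a_0|=1 .
\end{equation}

By part (b) of the lemma, the solid-side temperature has an extension $\tilde u$ across the front with derivatives bounded uniformly in $D$. Let ${\bf n}_0$ and $\mathsf K_0$ refer to the level sets of $a_0$. The function $\partial_ta_0+\cV(\tilde u,{\bf n}_0,\mathsf K_0)|\nabla a_0|$ vanishes on the front by (\ref{sharp}). Therefore
\begin{equation}\label{E}
\partial_ta_0+\cV(\tilde u,{\bf n}_0,\mathsf K_0)|\nabla a_0|=a_0E,
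\end{equation}
with $E$ uniformly smooth. Extend $E$ smoothly beyond $0\le t\le t_1$.

Define $a$, and hence $\psi$, by
\begin{equation}\label{adef}
a_0=a+\varphi(a)E,\qquad\varphi(s)=\int_0^s\frac{1-S}{S}\,s'\,ds',
\end{equation}
where $S=\Sigma(s'/\eps\tau)$. The integrand is smooth because $\Sigma'(0)>0$. We have
\[
|\varphi(s)|\le C(\eps^2\tau^2+s_-^2),\qquad|\varphi'(s)|\le C(\eps\tau+|s_-|),
\]
and $\varphi$ equals a constant $\varphi_\infty$ for $s\ge\eps\tau$. For small $s_0$ and $\tau$, we have $1+\varphi'E\ge\frac12$. So (\ref{adef}) determines $a$, and $a=0$ exactly on the front.

Next we construct the temperature. For small $\alpha=(s,\phi)$, solve $a_0-s-\phi E=0$ for $t=\theta_\alpha(x)$. This is possible because $\partial_ta_0=-V/(c-V)\neq0$ on the front, and it gives a uniformly smooth family with $\theta_0=\theta$. For $\sigma\ge\eps$, the set $a<\tau\sigma$ is $t>\theta_{(\tau\sigma,\varphi_\infty)}$. Hence
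\[
\tfrac12\partial_th=\int b(\sigma)\,\delta\big(t-\theta_{(\tau\sigma,\varphi_\infty)}\big)\,d\sigma .
\]
This source lies in the region where $\chi=1$, so
\begin{equation}\label{uW}
u^W=u_a+\int b(\sigma)\,P[\theta_{(\tau\sigma,\varphi_\infty)}]\,d\sigma
\end{equation}
solves (\ref{heat}) exactly.

A point with $a\le\eps\tau$ is on the solid side of every front in (\ref{uW}). There we may replace $P[\theta_\alpha]$ by an extension $\tilde P(x,t;\alpha)$ from $r\ge0$ that is uniformly smooth in $(x,t,\alpha)$, again by part (b). Taylor expansion in $\alpha$, with (\ref{moments}), gives
\[
u^W=u_a+\tilde P(x,t;0)+O(\tau^N+\eps^2\tau^2).
\]
The functions $u_a+\tilde P(\cdot\,;0)$ and $\tilde u$ are uniformly smooth and coincide in the solid. They therefore differ by $O(\eps^2\tau^2)$ for $0\le a\le\eps\tau$. Thus
\begin{equation}\label{uerr}
u^W=\tilde u+O(\tau^N+\eps^2\tau^2)\qquad(-s_0\le a\le\eps\tau),
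\end{equation}
which proves (ii).

Let $\mathcal R$ be the left side of (\ref{aeq}) minus its right side. From (\ref{adef}),
\[
(1+\varphi'E)\nabla a=\nabla a_0-\varphi\nabla E,
\]
and likewise for $\partial_t$. Using (\ref{eik}) and $S\varphi'=(1-S)a$, we obtain
\[
(1+\varphi'E)\,\mathcal R=(1-S)\big[\partial_ta_0+\cV(u^W,{\bf n},\mathsf K)|\nabla a_0|-aE\big]+O(\varphi).
\]
A level set of $a$ is a level set of $a_0-\phi E$ with the constant $\phi=\varphi(a)$. Its normal and curvature therefore differ from ${\bf n}_0$ and $\mathsf K_0$ by $O(\varphi)$. Where $S\ne1$, equations (\ref{E}) and (\ref{uerr}) reduce the bracket to
\[
(a_0-a)E+O(|\varphi|+\tau^N+\eps^2\tau^2),
\]
and $a_0-a=O(\varphi)$. Since $|e|=|\mathcal R|/|\nabla a|$ and $|\nabla a|$ is bounded below, (i) follows.

For (iii), use $r$ in place of $s=\tau\sigma$ as the integration variable in (\ref{uW}). This is a smooth change of variable, because $\partial r/\partial s=c/V-1>0$ at $\alpha=0$. A derivative in $x$ or $t$ at fixed $r$ then acts on $b(s/\tau)$, on smooth geometric factors, or on the arguments $(\eta,t,\alpha)$ of $w$. The first costs a factor $C/\tau$, and the others are bounded by part (a). $\square$

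{\it Anisotropy:-} The proof used only the smoothness of $\cV$. It therefore covers the law
\[
u_i=-\sum_{j=1}^{d-1}\frac{d_0({\bf n})+\partial^2_{\vartheta_j}d_0({\bf n})}{R_j}-\cB(V,{\bf n}),\qquad\partial_V\cB>0,
\]
where $R_j$ are the principal radii and $\vartheta_j$ the corresponding angles. One solves this law for $V$ and inserts the result in (\ref{model}). The quantities $\tau$, $c$, $S$ and $h$ remain isotropic.

{\it Linear stability:-} Separating heat release from sensing introduces a delay, which could create instabilities that Theorem 1 would not detect. We examine this for the isotropic law and the solution (\ref{plane}).

Displace the level $a=s$ by $\zeta(s)e^{\omega t+i\kappa x_1}$, with $\kappa\ge0$ and $\re\omega>0$. Let $\mu$ be the root of $D\mu^2+V\mu=\omega+D\kappa^2$ with $\re\mu>0$. A single displaced front at $\xi'$ perturbs the heat source by $\zeta\,(\omega\delta-V\delta')(\xi-\xi')$. Behind that front, the resulting temperature is $\Theta\zeta e^{\mu(\xi-\xi')}$, where
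\begin{equation}\label{Theta}
\Theta=\frac{\omega-V\mu}{V+2D\mu}=DY(\omega\mu-V\kappa^2),\qquad Y=\frac1{(V+D\mu)(V+2D\mu)}.
\end{equation}
The sharp-interface dispersion relation \cite{MS,UD} is $\beta\omega+d_0\kappa^2+\Theta=0$. Its neutral curve at $\omega=0$ is $d_0\kappa^2=\Lambda(\kappa)$, where, with $Q=(V^2+4D^2\kappa^2)^{1/2}$,
\[
\Lambda=\frac{2DV\kappa^2}{Q(Q+V)}\le\min\Big(\ell\kappa^2,\frac{\kappa}{2}\Big).
\]

Put $b_0(\sigma)=(2-\sigma)e^{-\sigma}$ for $\sigma>0$. With $L^1(0,\infty)$ norms, define
\[
M=\|b\|+2\eps\|b'\|,\qquad\delta_b=\|b-b_0\|+2\eps\|b'\|,
\]
\begin{equation}\label{betastar}
\beta_*=\beta-\min\Big\{\frac{M}{3V},\;\frac{\delta_b}{3V}+\frac1{2(c-V)}\Big\},\qquad\beta^*=\beta+\frac M{3V}.
\end{equation}

{\bf Theorem 2.} {\it The dispersion relation of the model is
\begin{equation}\label{disp}
\beta\omega+d_0\kappa^2+m\,\Theta=0,
\end{equation}
with $m$ given by (\ref{rho}) below. Suppose that $\beta_*>0$. Then for every $D$, $d_0$ and $\tau$, each growing mode satisfies
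\begin{align}
\beta_*\re\omega+(\beta_*/\beta^*)\,d_0\kappa^2&\le M\Lambda(\kappa),\label{growth}\\
|m-1|&\le C\big[(\kappa W)^N+\eps^2(\kappa W)^2\big],\label{merr}
\end{align}
where $C$ depends only on $\beta V$, $\beta_*V$, $c/V$, $b$ and $\Sigma$. For any $\beta,V>0$, one can choose $b$, $\eps$ and $c$, independently of $D$, $d_0$ and $\tau$, so that $\beta_*>0$.}

Thus no one-dimensional mode grows at any $p$. The unstable band and the growth rates are bounded independently of $W$, and the band disappears when $d_0/\ell$ exceeds a constant. Every growing mode obeys the sharp relation with the latent heat changed by the relative amount (\ref{merr}).

{\it Proof.} The base temperature is uniform wherever $S\ne1$, and the temperature perturbation there is $u_1e^{\mu\xi}$ for some constant $u_1$. Linearizing (\ref{aeq}) gives
\[
\omega\zeta+S\zeta'=-\frac{1-S}{\beta}\big[u_1e^{\mu(c-V)s}+d_0\kappa^2\zeta\big].
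\]
At $s=0$ this says $(\beta\omega+d_0\kappa^2)\zeta(0)=-u_1$. Nonzero homogeneous solutions are unbounded at $s=0$, so a nontrivial mode has $\zeta(0)\ne0$. Put
\[
\rho(\sigma)=\frac{\zeta(\tau\sigma)}{\zeta(0)}e^{-\mu(c-V)\tau\sigma},\quad Z=\tau[\omega+(c-V)\mu],\quad\Omega=\tau\Big(\omega+\frac{d_0\kappa^2}{\beta}\Big).
\]
For $\sigma>0$ let $\varpi=(1-S)/S\ge0$. Then $\rho'+Z\rho=\Omega\varpi(1-\rho)$. Superposing the releasing fronts gives $u_1=m\Theta\zeta(0)$, and hence (\ref{disp}), with
\begin{equation}\label{rho}
m=\int b\rho\,d\sigma,\qquad\rho(\sigma)=1-Z\int_0^\sigma\exp\Big[-\int_{\sigma'}^\sigma(Z+\Omega\varpi)\Big]d\sigma' .
\end{equation}

Since $\re Z$ and $\re\Omega$ are positive, $|\rho-1|\le\sigma|Z|$. The difference $g=\rho-e^{-Z\sigma}$ vanishes at $0$ and obeys
\[
g'+(Z+\Omega\varpi)g=\Omega\varpi(1-e^{-Z\sigma}).
\]
Hence $|g(\eps)|\le|\Omega Z|\int_0^\eps\sigma\varpi\,d\sigma\le C\eps^2|\Omega Z|$. Also $|g(\eps)|\le2\eps|Z|$. For $\sigma\ge\eps$ we have $\varpi=0$, so
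\[
m=\int be^{-Z\sigma}d\sigma+g(\eps)\int be^{-Z(\sigma-\eps)}d\sigma .
\]
The last integral is at most $\min(\|b\|,\|b'\|/|Z|)$ in modulus. The Laplace transform of $b_0$ is $m_0(Z)=(1+2Z)/(1+Z)^2$. With (\ref{moments}), we conclude that
\begin{equation}\label{mb}
|m|\le M,\qquad|m-m_0(Z)|\le\delta_b,\qquad|m-1|\le C\big(|Z|^N+\eps^2|\Omega Z|\big).
\end{equation}

Now write (\ref{disp}) as
\begin{equation}\label{A}
\omega A+d_0\kappa^2=DV\kappa^2Ym,\qquad A=\beta+D\mu Ym .
\end{equation}
We claim that $\re A\ge\beta_*$ and $|A|\le\beta^*$. The identity
\[
\frac1{D\mu Y}=\frac{V^2}{D\mu}+3V+2D\mu
\]
gives $|D\mu Y|\le1/(3V)$. This proves the bound on $|A|$ and the first alternative in (\ref{betastar}).

For the second alternative, take $\im\omega\ge0$ by symmetry. Then $\mu$ and $Z_0=\tau(c-V)\mu$ lie in the closed first quadrant. So does
\[
1/Y=V^2+VD\mu+2D(\omega+D\kappa^2).
\]
So does $Z_0m_0(Z_0)$. Its reciprocal $1/Z_0+Z_0/(1+2Z_0)$ has positive real part, and its argument is nonnegative because $\arg Z_0$ and $\arg(1+2Z_0)$ are both at least $\arg(1+Z_0)$. Therefore
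\[
\re\big[D\mu Ym_0(Z_0)\big]\ge0 .
\]
On the segment from $Z_0$ to $Z=Z_0+\tau\omega$ we have $|z|\ge|Z_0|$ and $|zm_0'(z)|=2|z|^2/|1+z|^3\le1$. Since $|\omega|\le|\omega+D\kappa^2|=|\mu||V+D\mu|$,
\[
|m_0(Z)-m_0(Z_0)|\le\frac{\tau|\omega|}{|Z_0|}\le\frac{|V+D\mu|}{c-V}.
\]
Multiplying by $|D\mu Y|\le1/(2|V+D\mu|)$ bounds this contribution to $A$ by $1/[2(c-V)]$. By (\ref{mb}), replacing $m_0(Z)$ by $m$ costs at most $\delta_b/(3V)$. This proves the claim.

Next, $V+2D\mu=(Q^2+4D\omega)^{1/2}$ has real part at least $Q$, so $DV\kappa^2|Y|\le\Lambda$. Divide (\ref{A}) by $A$, take the real part, and multiply by $|A|$. This gives (\ref{growth}).

It follows that $d_0\kappa^2\le C\kappa$, and then from (\ref{A}) that $|\omega|\le CV\kappa$. The equation for $\mu$ gives $|\mu|\le|\omega|/V+\kappa^2/|\mu|$, and hence $|\mu|\le|\omega|/V+\kappa$. Thus
\[
|Z|\le W(|\omega|/V+\kappa)\le C\kappa W,\qquad|\Omega|\le C\kappa W,
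\]
and (\ref{mb}) yields (\ref{merr}).

It remains to make $\beta_*$ positive. Cutting off $b_0$ smoothly near $0$ and $\infty$ and normalizing gives a kernel of unit integral arbitrarily close to $b_0$ in $L^1$. Choose smooth $\phi_j$ supported in $(1,2)$ with $\int\sigma^i\phi_j\,d\sigma=\delta_{ij}$ for $0\le i,j<N$. Subtracting $L^{-j-1}\phi_j(\sigma/L)$ times the $j$th moment, for $1\le j<N$, enforces (\ref{moments}). The change in $L^1$ tends to zero as $L\to\infty$. Then take $\eps$ small and $c$ large. $\square$

We return to the cost (\ref{cost}) at a tolerance $\epsilon_0$ on the interface condition. The first-order correction of VG requires $W\propto\epsilon_0^{1/2}\ell$. Theorem 1 allows $W\propto\epsilon_0^{1/2}R$. For $\ell<R$ the gain is therefore at least of order $(R/\ell)^d$. For $p\gtrsim1$ the new cost is proportional to $\epsilon_0^{-d/2}$, however small $\ell$ may be. By (\ref{accel}), the implicit scheme of VG requires $W\propto\epsilon_0R$ for the least favorable $\ell$, and then costs $\epsilon_0^{-d}$.

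These are scaling laws. We have run no simulations, and the prefactors depend on $c$, $b$ and $\eps$. They grow when $\beta V$ is small, because our sufficient condition $\beta_*>0$ then calls for a narrow switch and a large $c$. There is no gain in scaling if the front itself develops structure on the scale $\ell$.

In conclusion, the model (\ref{heat}), (\ref{model}) removes the restriction on the interface P\'eclet number for smooth advancing fronts in the symmetric model, and leaves only $W\ll R$. Theorem 1 is a consistency result of the kind supplied by thin-interface analysis, with a proved and uniform remainder. Theorem 2 establishes the accuracy of the linear dynamics about a plane. We have not proved convergence of nonlinear solutions, and we do not treat fronts that stop or melt.

\end{document}
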